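\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
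\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Birational sheets through Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Ambrosio's theorem that a complex semisimple simply connected group is the disjoint union of its birational sheets, each of which is unibranch and has smooth normalization. Losev's theorem for Lie algebras is not assumed. The argument rests on one polynomial map from a vector space onto a fixed locus in a Slodowy slice. It needs neither the minimal model program nor universal Poisson deformations.
\end{abstract}

\section{Introduction}

The adjoint orbits of a given dimension in a reductive Lie algebra fall into finitely many irreducible families, the sheets. Borho and Kraft \cite{BK,Borho} described them by means of Lusztig--Spaltenstein induction \cite{LS}, and Carnovale and Esposito \cite{CE} did the same for conjugacy classes. Different sheets may overlap. Losev \cite[\S 4]{Losev} found that the overlaps disappear if one admits only those inductions whose generalized Springer map is birational. Ambrosio \cite{Ambrosio} introduced the corresponding birational sheets in a semisimple simply connected group $G$. He showed that they are irreducible locally closed subsets which partition $G$, that they are unibranch with smooth normalization, and that they are smooth when $G$ is classical.

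That proof has three layers. The first is Namikawa's theory of universal Poisson deformations of symplectic singularities and of their Weyl groups \cite{Namikawa}, which uses $\mathbb{Q}$-factorial terminalizations and hence the minimal model program. In the second, Losev identifies these terminalizations and Weyl groups for nilpotent orbits and their covers. The third passes to $G$ through the \'etale-local description of closures of Jordan classes in \cite{ACE} (see also \cite{AmbrosioEtale}).

Here we prove all the statements above without these three layers and without any classification. In the Slodowy slice at a nilpotent element $e$, let $B$ be the set of points that are fixed by the reductive centralizer of $e$ and whose orbits have the same dimension as that of $e$. In Section \ref{s_ind} we see that $B$ is a finite union of images of vector spaces, one for each way of inducing $e$ birationally. In Section \ref{s_unique} we show that all these parametrizations factor through a single polynomial map $F\colon\Lambda\to B$ from a vector space. Thus $B$ is irreducible, which gives uniqueness of birationally rigid inducing data. Applying the lifting property of covering spaces to $F$ shows that the normalization of $B$ is an affine space. The partition of $G$ follows in Section \ref{s_sheets} (Theorem \ref{thm_partition}). In Section \ref{s_local} we show that the sets $B$ are transverse slices to the birational sheets of $G$, and deduce their local properties (Theorem \ref{thm_local}). The inputs on nilpotent orbits are the three classical facts listed in Section \ref{s_not}. The supplement on classical groups (Theorem \ref{thm_classical}) also uses Im Hof's theorem on ordinary sheets.

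Several ideas are borrowed. Parametrizing a slice of a sheet by the centre of a Levi subalgebra goes back to Katsylo \cite{Katsylo}, and fixed points of the component group on such slices were studied by Premet and Topley \cite{PT}. Studying birational induction by deforming an orbit together with its moment map is Losev's idea. Discarding the strata of codimension at least four is a device from \cite{Namikawa}. Lemma \ref{lem_deform} is a several-parameter form of Kaledin's twistor deformation \cite{Kaledin} (see also \cite{KV}), and Lemma \ref{lem_mult} is a known constancy of multiplicities (compare \cite{BK,Losev}). Both are proved below.

\section{Notations and conventions}\label{s_not}

We work over $\C$. The letter $K$ denotes a connected reductive group. Lie algebras are denoted by Gothic letters, and $\fk$ is identified with $\fk^*$ by an invariant non-degenerate symmetric form $(\ ,\ )$. We write $a\cdot x$ for the adjoint or conjugation action, $K_x$ for a stabilizer, and $x=x_s+x_n$ for the Jordan decomposition in $\fk$.

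\paragraph{Induction \cite{LS,Borho}.}
A \emph{datum} is a pair $d=(L,\orb_L)$ consisting of a Levi subgroup $L\le K$ and a nilpotent orbit $\orb_L\subset\fl$. There are finitely many data up to conjugacy. Given $d$, we let $\fz$ be the centre of $\fl$, $P$ a parabolic subgroup with Levi factor $L$, and $\fn$ the nilradical of $\fp$. For $\zeta\in\fz$, the set $K\cdot(\zeta+\overline{\orb}_L+\fn)$ is the closure of one orbit $\ind_L^K(\zeta+\orb_L)$. This orbit is independent of $P$, and its codimension in $\fk$ is that of $\orb_L$ in $\fl$. We say that $d$ \emph{induces} the nilpotent orbit $\ind_L^K\orb_L$. Induction is transitive, and
\begin{equation}\label{eq_jordan}
\ind_L^K(\zeta+\orb_L)=K\cdot\bigl(\zeta+\ind_L^{K_\zeta}\orb_L\bigr).
\end{equation}
The irreducible variety $K\times^P(\zeta+\overline{\orb}_L+\fn)$ has the dimension of the induced orbit. So the preimage of that orbit is a single dense orbit, and it lies in the smooth open subset $K\times^P(\zeta+\orb_L+\fn)$.

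\paragraph{Slodowy slices \cite[\S 7.4]{Slodowy}.}
Let $\orb=K\cdot e$ be a nilpotent orbit, $(e,h,f)$ an $\mathfrak{sl}_2$-triple (zero if $e=0$), and $S=e+\fk_f$. The action map $K\times S\to\fk$ is smooth. Every orbit meeting $S$ has dimension at least $\dim\orb$, and $S\cap\overline{\orb}=\{e\}$. If $\lambda$ is the cocharacter given by $h$, the $\C^\times$-action $s\bullet x=s^2\lambda(s)^{-1}\cdot x$ preserves $S$, fixes $e$ and has positive weights on $\fk_f$. The centralizer $C$ of the triple is reductive, preserves $S$ and meets every component of $K_e$.

\paragraph{Rational singularities.}
If $H\le K_e$ has finite index, then $\Spec\C[K/H]$ has rational singularities; in particular it is Cohen--Macaulay. For $H=K_e$ this variety is the normalization of $\overline{\orb}$, which is Gorenstein with rational singularities by Hinich and Panyushev \cite{Hinich,Panyushev}. In general it is a finite cover of the latter, \'etale in codimension one, so \cite[5.20, 5.22, 5.24]{KM} apply; see also \cite{Broer}.

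We also use the following observation. If $\rho\colon Y\to U$ is proper and birational, $Y$ is normal and $U$ has rational singularities, then
\begin{equation}\label{eq_leray}
\rho_*\sO_Y=\sO_U,\qquad R^1\rho_*\sO_Y=0 .
\end{equation}
Indeed, for a resolution $\pi\colon Y'\to Y$, the Leray spectral sequence embeds $R^1\rho_*\sO_Y$ in $R^1(\rho\pi)_*\sO_{Y'}=0$.

\section{Birational induction}\label{s_ind}

Given $d$ and $P$, put $Y_P=K\times^P(\overline{\orb}_L+\fn)$, a closed subvariety of $\fk\times K/P$. The generalized Springer map $\gamma_P\colon Y_P\to\overline{\ind_L^K\orb_L}$ has degree $[K_x:P_x]$, for any $x\in(\orb_L+\fn)\cap\ind_L^K\orb_L$.

\subsection{A fixed locus in the Slodowy slice}

Fix $e,\orb,S,C$ as in Section \ref{s_not}, and consider the closed reduced subvariety
\[
B=\{x\in S^C\mid \dim K\cdot x\le\dim\orb\}\subset S.
\]

\begin{lemma}\label{lem_slice}
Let $d=(L,\orb_L)$ be a datum.
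\begin{enumerate}[label=(\roman*),noitemsep]
\item If some $\ind_L^K(\zeta+\orb_L)$ meets $S$ and has dimension $\dim\orb$, then $d$ induces $\orb$.
\item If $d$ induces $\orb$ and $\gamma_P$ is birational, there is a finite morphism $\eps_d\colon\fz\to B$ such that $S\cap K\cdot(\zeta+\overline{\orb}_L+\fn)=\{\eps_d(\zeta)\}$ for all $\zeta$. This point lies in $\ind_L^K(\zeta+\orb_L)$.
\item If $x\in B$ and $d=(K_{x_s},K_{x_s}\cdot x_n)$, then $d$ induces $\orb$, the map $\gamma_P$ is birational for every choice of $P$, and $x=\eps_d(x_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\mathcal{Y}=K\times^P(\fz+\overline{\orb}_L+\fn)$ has a projection to $\fz$ and a proper map $\gamma\colon\mathcal{Y}\to\fk$. In (i), the set $\gamma(\mathcal{Y})$ is closed, $\bullet$-stable and meets $S$, so it contains $e$. Nilpotent elements occur only over $0\in\fz$. Hence $e\in\overline{\ind_L^K\orb_L}$, and (i) follows by comparing dimensions.

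Suppose now that $d$ induces $\orb$, and put $\widetilde S=\gamma^{-1}(S)$. Orbits meeting $S$ have dimension at least $\dim\orb$, so each point of $\widetilde S$ lies in the dense orbit of its fibre over $\fz$. At such a point, $\mathcal{Y}\to\fz\times\fk/\fk_f$ is a submersion of smooth varieties of equal dimension, because $S$ is transverse to the orbits. Therefore $\widetilde S\to\fz$ is \'etale. The image of the proper map $\widetilde S\to S\times\fz$ is stable under the contracting action $(x,\zeta)\mapsto(s\bullet x,s^2\zeta)$, and its only point over $0$ is $(e,0)$. By the graded Nakayama lemma this image is finite over $\fz$. Thus $\widetilde S\to\fz$ is proper and \'etale, and $\widetilde S$ is a disjoint union of copies of $\fz$. The copies correspond to the points of $\gamma_P^{-1}(e)$. This is a finite $K_e$-orbit, so $C$ permutes them transitively.

In (ii) there is one copy, and we take for $\eps_d$ the proper, hence finite, map $\fz\simeq\widetilde S\to S$. Its values are fixed by $C$, since $C$ acts on $\widetilde S$ over $\fz$.

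In (iii), the datum $d$ induces $\orb$ by (i). Since $C\le K_x\le L\le P$, the class of $(1,x)$ in $\widetilde S$ is fixed by $C$. Hence there is only one copy, and $\gamma_P$ is birational.
\end{proof}

If one $\gamma_P$ is birational, we may apply (iii) to $\eps_d(\zeta)$ with $K_\zeta=L$. It follows that $\gamma_P$ is birational for all $P$ with Levi factor $L$.

\begin{definition}
A datum is \emph{birational} if the maps $\gamma_P$ are birational. A nilpotent orbit is \emph{birationally rigid} if no birational datum with a proper Levi subgroup induces it. A birational datum $(L,\orb_L)$ is \emph{minimal} if $\orb_L$ is birationally rigid in $\fl$.
\end{definition}

\begin{lemma}\label{lem_trans}
Let $L\le M$ be Levi subgroups of $K$ and $\orb_M=\ind_L^M\orb_L$. Then $(L,\orb_L)$ is birational in $K$ if and only if $(L,\orb_L)$ is birational in $M$ and $(M,\orb_M)$ is birational in $K$. In particular, every nilpotent orbit is induced by a minimal datum.
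\end{lemma}

\begin{proof}
Choose parabolic subgroups $P\le Q$ with Levi factors $L$ and $M$. Then $\gamma_P$ is the composite of $Y_P\to Y_Q$ and $\gamma_Q$. The fibres of $Y_P\to Y_Q$ are those of the map $\gamma_{P\cap M}$ for $M$, and degrees multiply. For the last assertion, take a birational datum inducing the orbit with $\dim L$ least.
\end{proof}

\subsection{Conjugation in a larger group}

Two data of a centralizer $K\le G$ may be conjugate in $G$ but not in $K$. We compare them by counting invariant vectors.

\begin{lemma}\label{lem_mult}
Let $x\in(\orb_L+\fn)\cap\ind_L^K\orb_L$ and $\nu\in\orb_L$. Then $\dim V^{P_x}=\dim V^{L_\nu}$ for every finite-dimensional $K$-module $V$.
\end{lemma}

\begin{proof}
We may assume $L\ne K$. Choose $\zeta\in\fz$ with $K_\zeta=L$. The normalization of $K\times^P(\C\zeta+\overline{\orb}_L+\fn)$ is $\mathcal{X}=K\times^P(\C\zeta\times X_L\times\fn)$, where $X_L$ is the normalization of $\overline{\orb}_L$. Let $t$ be the coordinate on $\C\zeta$. The fibres $\mathcal{X}_0$ and $\mathcal{X}_1$ of $t$ are normal, with dense orbits $K/P_x$ and $K/L_\nu$. Each is proper and generically finite over the closure of an adjoint orbit, whose boundary has codimension at least two. Stein factorization therefore gives $\C[\mathcal{X}_0]=\C[K/P_x]$ and $\C[\mathcal{X}_1]=\C[K/L_\nu]$.

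By \eqref{eq_leray} we have $H^1(\mathcal{X}_0,\sO)=0$, so multiplication by $t$ is surjective on $H^1(\mathcal{X},\sO)$. Dilations grade this space in non-negative degrees, as one sees by pushing forward to $K/P$, and $t$ has degree one. Hence $H^1(\mathcal{X},\sO)=0$, and $\C[\mathcal{X}_c]=\C[\mathcal{X}]/(t-c)$. The $\C[t]$-module $(\C[\mathcal{X}]\otimes V)^K$ is non-negatively graded and torsion-free, so it is free. Its fibres at $0$ and $1$ are $V^{P_x}$ and $V^{L_\nu}$.
\end{proof}

\begin{corollary}\label{cor_conj}
Let $K$ be a closed subgroup of a linear algebraic group $G$. Let $d,d'$ be $G$-conjugate data of $K$, both inducing $\orb$. If $d$ is birational, so is $d'$.
\end{corollary}

\begin{proof}
After conjugating each datum in $K$, we may assume that $e$ lies in $\orb_L+\fn$ and in $\orb_{L'}+\fn'$. Then $P'_e\le K_e=P_e$, and Lemma \ref{lem_mult} gives $V^{P'_e}=V^{K_e}$ for every $G$-module $V$. Every simple $K$-module is a summand of a $G$-module, so $\C[K/P'_e]=\C[K/K_e]$. Both varieties are quasi-affine, being finite over $\orb$. Thus their function fields agree, and $P'_e=K_e$.
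\end{proof}

\section{Uniqueness of minimal data}\label{s_unique}

We keep the notation $e,\orb,S,C,B$. Passing from $K$ to $K/Z(K)^\circ$ does not affect data or birationality, and removes a direct factor $\fz(\fk)$ from $B$ and from each $\fz$. So in all proofs of this section \emph{we assume that $K$ is semisimple}.

Let $\mathcal{P}$ be the set of pairs $(d,P)$, where $d=(L,\orb_L)$ is a birational datum inducing $\orb$ and $P$ is a parabolic subgroup with Levi factor $L$. The next three subsections prove the following statement.

\begin{proposition}\label{prop_F}
There are a finite-dimensional vector space $\Lambda$, a morphism $F\colon\Lambda\to B$ with $F(s^2c)=s\bullet F(c)$, and linear maps $\iota_{d,P}\colon\fz(\fl)\to\Lambda$ for $(d,P)\in\mathcal{P}$, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $F\circ\iota_{d,P}=\eps_d$;
\item $\iota_{a\cdot d,\,a\cdot P}(a\cdot\zeta)=\iota_{d,P}(\zeta)$ for $a\in K$;
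\item if $P$ and $P'$ lie in a parabolic subgroup $Q$ with Levi factor $M\ge L$, then $\iota_{d,P}$ and $\iota_{d,P'}$ agree on $\fz(\fm)$.
\end{enumerate}
\end{proposition}

\subsection{A common model for the Springer maps}

For $(d,P)\in\mathcal{P}$, inverting $\gamma_P$ over $\orb$ gives an equivariant map $p\colon\orb\to K/P$, invariant under dilations. Conjugate pairs give the same map, if $K/P$ is viewed as a class of parabolic subgroups. So there are finitely many such maps.

Let $U\subset\Spec\C[\orb]$ be the open union of the orbits of codimension at most two. Let $Y$ be the normalization of the closure, in $U\times\prod K/P$, of the graph of all the maps $p$ together. The group $K\times\C^\times$ acts on $Y$. The projection $\rho\colon Y\to U$ is proper and is an isomorphism over $\orb$. For each $(d,P)\in\mathcal{P}$ there is a birational morphism $Y\to Y_P$, and $p$ extends to $Y$.

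For $\xi\in\fk$, let $\mu(\xi)\in\C[Y]$ be the pull-back of the linear function $(\xi,\ )$. The Kirillov--Kostant bracket on $\C(Y)=\C(\orb)$ satisfies $\{\mu(\xi),\mu(\eta)\}=\mu([\xi,\eta])$ and $\{\mu(\xi),u\}=\xi u$. Here, on any $K$-variety, $(\xi u)(y)=\frac{d}{ds}u(\exp(-s\xi)y)|_{s=0}$.

\begin{lemma}\label{lem_Y}
\begin{enumerate}[label=(\roman*),noitemsep]
\item For each $(d,P)\in\mathcal{P}$, functions pulled back from $K/P$ Poisson commute.
\item The sheaf $\sO_Y$ is closed under the bracket.
\item $H^1(Y,\sO_Y)=H^2(Y,\sO_Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fibre of $\orb\to K/P$ over the base point is an orbit $P\cdot x$ that is open in $\orb_L+\fn$. Its tangent space $[\fp,x]$ therefore contains $\fn$. The symplectic orthogonal of $[\fp,x]$ in $[\fk,x]$ is $[\fk,x]\cap\fp^\perp\subset\fn$. So the fibres of $p$ are coisotropic, which is (i).

(ii) The local rings of $Y_P\subset\fk\times K/P$ are localizations of algebras generated by the $\mu(\xi)$ and by functions from $K/P$. By (i) they are closed under the bracket. As $Y$ is normal, it suffices to prove the same for the local ring $\sO_{Y,D}$ of a prime divisor $D$, and we may assume that $D\cap\orb=\varnothing$. Then $D$ is $K$-stable, so its image in $\fk$ has dimension $\dim\orb-2$. The map $D\to\fk\times\prod K/P$ has finite fibres. Hence, for some $(d,P)$, the image of $D$ in $\fk\times K/P$ has dimension greater than $\dim\orb-2$, and is dense in a divisor $D'$ of $Y_P$. The variety $Y_P$ is smooth in codimension one. Thus $\sO_{Y,D}$ dominates the discrete valuation ring $\sO_{Y_P,D'}$ of the same field, and the two rings coincide.

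(iii) The locus $Y\setminus\orb$ maps equivariantly to orbits of dimension $\dim\orb-2$, so the fibres of $\rho$ have dimension at most one. Together with \eqref{eq_leray}, this gives $H^i(Y,\sO_Y)=H^i(U,\sO_U)$ for all $i$. Orbits have even dimension, so the complement of $U$ in the affine Cohen--Macaulay variety $\Spec\C[\orb]$ has codimension at least four. Local cohomology along it vanishes in degrees below four, whence $H^1(U,\sO_U)=H^2(U,\sO_U)=0$.
\end{proof}

Let $(d,P)\in\mathcal{P}$ and let $\chi$ be a character of $P$. Take a finite open cover $\{V_i\}$ of $K/P$ that trivializes $K\to K/P$. On the preimage of $V_i$ choose an invertible function $\varphi_i$ with $\varphi_i(ab)=\varphi_i(a)\chi(b)$ for $b\in P$. The cocycle $\varphi_i/\varphi_j$ defines a homogeneous line bundle $\mathcal{L}_\chi$ on $K/P$. The form $(\ ,\ )$ identifies $\fz$ with the complexified character group of $P$, so $\chi\mapsto p^*\mathcal{L}_\chi$ extends to a linear map
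\[
\iota_{d,P}\colon\fz\to\Pic(Y)\otimes_\Z\C .
\]
Let $\Lambda$ be the sum of the images of these maps. It is finite-dimensional, and $K\times\C^\times$ acts trivially on it. Property (ii) of Proposition \ref{prop_F} holds by construction. In (iii), the datum $d'=(M,\ind_L^M\orb_L)$ is birational by Lemma \ref{lem_trans}. Its map $Y\to K/Q$ factors through both $K/P$ and $K/P'$, so both restrictions equal $\iota_{d',Q}$.

\subsection{Deforming the moment map}

Put $\mathscr{E}=\sO_Y\oplus(\sO_Y^\times\otimes_\Z\C)$, and write $\log u$ for $u\otimes1$. The rule $\{\log u,\ \}=u^{-1}\{u,\ \}$ makes $\mathscr{E}$ a sheaf of Lie algebras with $\{\mathscr{E},\mathscr{E}\}\subset\sO_Y$. The Jacobi identity holds because it holds for local holomorphic logarithms on $\orb$.

Let $R$ be a finite-dimensional local $\C$-algebra with maximal ideal $I$. The sheaf of nilpotent groups $\mathscr{G}=\exp(\mathscr{E}\otimes I)$ acts on $\sO_Y\otimes R$ by Poisson $R$-algebra automorphisms that are trivial modulo $I$. It has normal subgroups $\mathscr{G}_k=\exp(\sO_Y\otimes I^k)$ for $k\ge1$, and $\mathscr{G}/\mathscr{G}_1=\sO_Y^\times\otimes_\Z I$. Thus $\check H^1(Y,\mathscr{G}/\mathscr{G}_1)=\Pic(Y)\otimes_\Z I$, which contains $\Lambda\otimes I$.

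A \emph{deformation of class} $c\in\Lambda\otimes I$ consists of a finite affine open cover $\{Y_i\}$ of $Y$, a cocycle $(g_{ij})$ in $\mathscr{G}$ whose class modulo $\mathscr{G}_1$ is $c$, and Lie algebra homomorphisms $\mu_i\colon\fk\to\sO(Y_i)\otimes R$ lifting $\mu$, with $\mu_i=g_{ij}\mu_j$ on overlaps.

\begin{lemma}\label{lem_deform}
Deformations of class $c$ exist. On a suitable common refinement, any two are related by $\mu_i'=g_i\mu_i$ with $g_i\in\mathscr{G}(Y_i)$.
\end{lemma}

\begin{proof}
The kernel of $\mathscr{G}/\mathscr{G}_{k+1}\to\mathscr{G}/\mathscr{G}_k$ is central and isomorphic to $\sO_Y\otimes I^k/I^{k+1}$. Its $H^2$ and $H^1$ vanish by Lemma \ref{lem_Y}, so classes in $\check H^1$ lift, and lift uniquely. Hence $(g_{ij})$ exists and is unique up to a coboundary. It remains to treat the $\mu_i$ for a fixed cocycle.

Glue the sheaves $\sO_{Y_i}\otimes R$ by $(g_{ij})$ to obtain a sheaf $\mathscr{A}$ of Poisson algebras, and put $A_k=\Gamma(Y,I^k\mathscr{A})$. A family $(\mu_i)$ is the same as a Lie algebra homomorphism $\fk\to A_0$ lifting $\mu$. We have $\{A_k,A_l\}\subset A_{k+l}$. Since $H^1(Y,\sO_Y)=0$, we also have $A_k/A_{k+1}=\C[Y]\otimes I^k/I^{k+1}$. This is a sum of finite-dimensional $\fk$-modules, so its Lie algebra cohomology vanishes in degrees one and two by Whitehead's lemmas. For $k\ge1$, a lift of $\mu$ to $A_0/A_k$ therefore lifts to $A_0/A_{k+1}$, uniquely up to $\exp(\ad u)$ with $u\in A_k$. Locally $\exp u$ is a section of $\mathscr{G}$, and induction on $k$ ends the proof.
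\end{proof}

\subsection{The polynomial map}

\begin{proof}[Proof of Proposition \ref{prop_F}]
It remains to construct $F$ and to prove (i).

\emph{Step 1: a point of the slice.} Take a deformation of class $c$ and an index $i$ with $e\in Y_i$. Regard $\mu_i$ as a map $Y_i\times\Spec R\to\fk$ that deforms the inclusion of $\orb$ near $e$. Since $\fk=T_e\orb\oplus T_eS$, Hensel's lemma gives a unique $R$-point $y$ of $\orb$ reducing to $e$ such that $\mu_i(y)\in S(R)$. Put $F(c)=\mu_i(y)$. By Lemma \ref{lem_deform}, other choices change $\mu_i$ near $e$ only by an automorphism of its source that is trivial modulo $I$. So $F(c)$ depends only on $c$, and it is functorial in $R$.

The identity $(F(c),[\xi,\eta])=\{\mu_i(\xi),\mu_i(\eta)\}(y)$ shows that $\ad F(c)$ factors through the cotangent space of $\orb$ at $y$. This is a free $R$-module of rank $\dim\orb$. Hence all minors of $\ad F(c)$ of size $\dim\orb+1$ vanish.

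\emph{Step 2: symmetry.} Let $\sigma=(a,s)\in K\times\C^\times$, acting on $\fk$ by $s\Ad(a)$. The map $u\mapsto s\,(u\circ\sigma^{-1})$ preserves the bracket of $\mathscr{E}$. It carries a deformation of class $c$ to one of class $sc$, whose maps to $\fk$ are $\sigma\circ\mu_i\circ\sigma^{-1}$. If $\sigma$ preserves $e$ and $S$, we get $F(sc)=\sigma F(c)$. Taking $\sigma\in C\times\{1\}$ shows that $F(c)$ is fixed by $C$. Taking $\sigma=(\lambda(s)^{-1},s^2)$ shows that $F(s^2c)=s\bullet F(c)$.

Apply this to the tautological class in $\Lambda\otimes\Lambda^*$ over the rings $\C[\Lambda]/(\Lambda^*)^n$. In the limit we obtain a formal power series $F$ on $\Lambda$ with values in $S$. By the last identity, its components in a $\bullet$-eigenbasis of $\fk_f$ are homogeneous, so they are polynomials. Thus $F$ is a morphism $\Lambda\to S^C$, and by Step 1 its image lies in $B$.

\emph{Step 3: comparison with $\eps_d$.} Fix $(d,P)\in\mathcal{P}$. Write $\zeta=\sum_k t_k\chi_k$ in a basis of the character group of $P$, and let $\varphi_{ik}$ be the functions chosen above for $\chi_k$. Put $\ell_i=\sum_k t_k\log\varphi_{ik}$. Both $\ell_i-\ell_j$ and $\xi\ell_i=\sum_k t_k(\xi\varphi_{ik})/\varphi_{ik}$ descend to open subsets of $K/P$. On the cover $\{p^{-1}(V_i)\}$ of $Y$, refined to an affine one, define
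\[
g_{ij}=\exp(\ell_i-\ell_j),\qquad \mu_i(\xi)=\mu(\xi)-\xi\ell_i .
\]
By Lemma \ref{lem_Y}(i), the $g_{ij}$ form a cocycle, and
\begin{align*}
\{\mu_i(\xi),\mu_i(\eta)\}&=\mu([\xi,\eta])-\xi\eta\ell_i+\eta\xi\ell_i=\mu_i([\xi,\eta]),\\
g_{ij}\mu_j(\xi)&=\mu_j(\xi)-\xi(\ell_i-\ell_j)=\mu_i(\xi).
\end{align*}
So, modulo any power of the ideal $(t_k)_k$, this is a deformation of class $\iota_{d,P}(\zeta)$.

These formulas also make sense for complex values of the $t_k$. Let $y=a\cdot x\in\orb$, with $x\in\orb_L+\fn$ and $aP\in V_i$. For $\eta\in\fp$, the function $(a\cdot\eta)\ell_i$ takes the value $-(\zeta,\eta)$ at $aP$. Therefore $(\mu_i(y),a\cdot\eta)=(x+\zeta,\eta)$, that is,
\[
\mu_i(y)\in a\cdot(\zeta+x+\fn)\subset K\cdot(\zeta+\orb_L+\fn).
\]
For small $\zeta$, the implicit function theorem gives a holomorphic map $\zeta\mapsto y(\zeta)\in\orb$ with $y(0)=e$ and $\mu_i(y(\zeta))\in S$. By Lemma \ref{lem_slice}(ii), $\mu_i(y(\zeta))=\eps_d(\zeta)$. Hence the polynomial maps $F\circ\iota_{d,P}$ and $\eps_d$ have the same Taylor series at $0$, and they are equal.
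\end{proof}

\subsection{The structure of the fixed locus}

We can now recover the part of \cite[\S 4]{Losev} that is needed for the group.

\begin{theorem}\label{thm_B}
Let $\orb$ be a nilpotent orbit of a connected reductive group $K$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Up to conjugacy, exactly one minimal datum $d=(L,\orb_L)$ induces $\orb$, and $B=\eps_d(\fz)$.
\item Let $W=N_K(L,\orb_L)/L$. Then $\eps_d$ induces a finite bijective morphism $\fz/W\to B$.
\item The group $W$ acts on $\fz$ as a reflection group.
\end{enumerate}
Consequently $B$ is irreducible and unibranch, and its normalization is an affine space.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem_slice}, $B$ is the union of the finitely many closed sets $\eps_d(\fz)$ with $d$ birational and inducing $\orb$. So $F$ is surjective and $B$ is irreducible. Hence $B=\eps_d(\fz)$ for one such $d$. Let $d'$ be any minimal datum inducing $\orb$, and choose $\zeta'\in\fz(\fl')$ with $K_{\zeta'}=L'$. Then $\eps_{d'}(\zeta')=\eps_d(\zeta)$ for some $\zeta\in\fz$. By \eqref{eq_jordan}, $d'$ is conjugate to $(K_\zeta,\ind_L^{K_\zeta}\orb_L)$. The datum $d$ is birational in $K_\zeta$ by Lemma \ref{lem_trans}, so minimality of $d'$ forces $K_\zeta=L$. Thus $d'$ is conjugate to $d$.

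(ii) The orbit $\ind_L^K(\zeta+\orb_L)$ depends only on $W\zeta$, so $\eps_d$ is $W$-invariant. Suppose that $\eps_d(\zeta)=\eps_d(\zeta')$. By \eqref{eq_jordan} there is $a\in K$ with $a\cdot\zeta=\zeta'$ such that $a\cdot d$ and $d$ induce the same orbit of $K_{\zeta'}$. Both are minimal data of $K_{\zeta'}$, by Lemma \ref{lem_trans}. By (i) for $K_{\zeta'}$, we may multiply $a$ by an element of this group so that $a\cdot d=d$. Hence $\zeta'\in W\zeta$.

(iii) The finite group $W$ acts faithfully on $\fz$. Let $W_0$ be the normal subgroup generated by its reflections. Let $N\subset\fz$ be the union of the fixed spaces of the elements of $W\setminus W_0$. This is a $W$-stable closed cone of codimension at least two. Put $\fz^\circ=\fz\setminus N$, and let $q\colon\fz^\circ\to\fz^\circ/W_0$ be the quotient map. The group $W/W_0$ acts freely on $\fz^\circ/W_0$. By (ii), the map
\[
\fz^\circ/W_0\longrightarrow B\setminus\eps_d(N)
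\]
is a Galois covering with group $W/W_0$ in the classical topology.

Write $\iota_P=\iota_{d,P}$. The closed cone $N'=F^{-1}(\eps_d(N))$ satisfies $\iota_P^{-1}(N')=N$. Taking the preimage of a closed cone under a linear map cannot increase its codimension, so $N'$ has codimension at least two. Hence $\Lambda\setminus N'$ is simply connected, and $F$ lifts to a continuous map $\widetilde F\colon\Lambda\setminus N'\to\fz^\circ/W_0$.

On the connected space $\fz^\circ$, both $\widetilde F\circ\iota_P$ and $q$ lift $\eps_d$. So $\widetilde F\circ\iota_P=w_P\circ q$ for a unique $w_P\in W/W_0$. The parabolic subgroups with Levi factor $L$ correspond to the chambers cut out by the roots in the real form of $\fz$. If $P$ and $P'$ correspond to adjacent chambers, they lie in a parabolic subgroup $Q$ for which $\fz(\fm)$ is the hyperplane spanned by the common wall. This hyperplane meets $\fz^\circ$, so Proposition \ref{prop_F}(iii) gives $w_P=w_{P'}$. Thus $w_P$ is independent of $P$. For $w\in W$, Proposition \ref{prop_F}(ii) now gives
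\[
w_P\circ q\circ w=\widetilde F\circ\iota_{w\cdot P}\circ w=\widetilde F\circ\iota_P=w_P\circ q .
\]
Therefore $q\circ w=q$, which means that $w\in W_0$.

By Chevalley's theorem $\fz/W$ is an affine space. In characteristic zero the map in (ii) is birational, so it is the normalization of $B$.
\end{proof}

\section{Jordan classes and the partition}\label{s_sheets}

From now on $G$ is semisimple and simply connected, so that centralizers of semisimple elements are connected \cite{Steinberg}. In any reductive group, the exponential identifies nilpotent with unipotent elements equivariantly, and it maps $\overline{\orb}_L+\fn$ onto $\exp(\overline{\orb}_L)\exp(\fn)$. Hence it identifies the two kinds of induction and their Springer maps. We use nilpotent orbits throughout and write Jordan decompositions in $G$ as $g=r\exp e$.

The \emph{Jordan class} of $r\exp e$ consists of the conjugates of the elements $r'\exp e$ with $r'\in Z(G_r)^\circ r$ and $G_{r'}=G_r$. Jordan classes are irreducible, constructible and finite in number \cite[\S 3.1]{Lusztig}. They are indexed by the conjugacy classes of triples $\tau=(L,Z,\orb_L)$, where $L$ is the centralizer of a semisimple element, $Z$ is a component of $Z(L)$ with $C_G(Z)^\circ=L$, and $\orb_L\subset\fl$ is a nilpotent orbit. The class with index $\tau$ is
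\[
J(\tau)=G\cdot\bigl(\{z\in Z\mid G_z=L\}\exp\orb_L\bigr).
\]

For a semisimple element $r$, the triples with $r\in Z$ are exactly the triples
\[
\tau(r,d)=(L,Z(L)^\circ r,\orb_L),\qquad d=(L,\orb_L)\text{ a datum of }G_r .
\]
Indeed, the centralizer of $Z(L)^\circ r$ is the centralizer in $G_r$ of the torus $Z(L)^\circ$, and it is also the centralizer of a general element of this coset.

\begin{definition}[{\cite[\S 5]{Ambrosio}}]
Let $\tau=(L,Z,\orb_L)$ be a triple with $\orb_L$ birationally rigid. Its \emph{birational sheet} is
\[
\Sigma(\tau)=\bigcup_z G\cdot\bigl(z\exp\ind_L^{G_z}\orb_L\bigr),
\]
where $z$ runs over the elements of $Z$ for which $(L,\orb_L)$ is birational in $G_z$.
\end{definition}

The set $\Sigma(\tau)$ depends only on the conjugacy class of $\tau$, and it contains $J(\tau)$.

\begin{theorem}\label{thm_partition}
Let $g=r\exp e\in G$, and let $d$ be a minimal datum of $G_r$ inducing $G_r\cdot e$. Then $g\in\Sigma(\tau)$ if and only if $\tau$ is conjugate to $\tau(r,d)$. Hence $G$ is the disjoint union of its birational sheets, and each of them is a union of Jordan classes.
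\end{theorem}

\begin{proof}
By definition, $g\in\Sigma(\tau)$ if and only if $\tau$ is conjugate to $\tau(r,d')$ for some minimal datum $d'$ of $G_r$ inducing $G_r\cdot e$. By Theorem \ref{thm_B}(i), these data form one $G_r$-conjugacy class. Finally $Z(G_r)^\circ\le Z(L)^\circ$, so $\tau(r',d)=\tau(r,d)$ whenever $r'\in Z(G_r)^\circ r$ and $G_{r'}=G_r$.
\end{proof}

\begin{remark}
With $G_r^\circ$ in place of $G_r$, the same proof partitions any connected reductive group into the weakly birational sheets of \cite{Ambrosio}.
\end{remark}

\section{Local geometry of birational sheets}\label{s_local}

Fix a birational sheet $\Sigma$ and a point $g=r\exp e\in\Sigma$. Put $K=G_r$, and let $\orb,S,B$ be attached to $e\in\fk$ as before. Let $d=(L,\orb_L)$ be a minimal datum inducing $\orb$, so that $\Sigma=\Sigma(\tau(r,d))$.

\begin{lemma}\label{lem_local}
For $x\in S$ sufficiently close to $e$ in the classical topology, $r\exp x\in\Sigma$ if and only if $x\in B$.
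\end{lemma}

\begin{proof}
For $x$ close to $e$, the eigenvalues of $\ad x$ on $\fg$ are small. A vector is then fixed by $\Ad(r\exp x_s)$ if and only if it is fixed by $\Ad r$ and killed by $\ad x_s$. So the connected groups $G_{r\exp x_s}$ and $K_{x_s}$ coincide. Let $d'=(L',\orb_{L'})$ be a minimal datum of $K_{x_s}$ inducing the orbit of $x_n$. Then $d'$ is also a datum of $K$, and $K\cdot x=\ind_{L'}^K(x_s+\orb_{L'})$ by \eqref{eq_jordan}. Since $\exp x_s\in Z(L')^\circ$, we have $\tau(r\exp x_s,d')=\tau(r,d')$. By Theorem \ref{thm_partition}, $r\exp x\in\Sigma$ if and only if $\tau(r,d')$ and $\tau(r,d)$ are conjugate in $G$.

Suppose that $x\in B$. Then $x=\eps_d(\zeta)$ for some $\zeta$, so $x$ is $K$-conjugate to an element of $\zeta+\ind_L^{K_\zeta}\orb_L$. The datum $d$ is minimal in $K_\zeta$ by Lemma \ref{lem_trans}. By Theorem \ref{thm_B}(i), $d'$ is $K$-conjugate to $d$, and so the two triples are conjugate.

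Conversely, suppose that the triples are conjugate. Then $d$ and $d'$ are $G$-conjugate. Induction preserves codimension, so $\dim K\cdot x=\dim\orb$. By Lemma \ref{lem_slice}(i), $d'$ induces $\orb$, and by Corollary \ref{cor_conj} it is birational in $K$. Hence $x=\eps_{d'}(x_s)\in B$.
\end{proof}

\begin{theorem}\label{thm_local}
Every birational sheet $\Sigma$ of a semisimple simply connected group is an irreducible locally closed subvariety. It is unibranch and its normalization is smooth.
\end{theorem}

\begin{proof}
Keep the notation above, and consider the holomorphic map
\[
\phi\colon G\times S\to G,\qquad (a,x)\mapsto a\,(r\exp x)\,a^{-1}.
\]
The map $K\times S\to\fk$ is smooth and $\exp$ is a local isomorphism at the nilpotent element $e$. So the image of $d\phi$ at $(1,e)$ contains $T_gK$. Moreover $\Ad(g)-1$ is invertible on $\fg/\fk$. Hence $\phi$ is a submersion at $(1,e)$, that is, a projection in suitable local coordinates. By Lemma \ref{lem_local}, $\phi^{-1}(\Sigma)=G\times B$ near $(1,e)$. Thus $\Sigma$ is a closed analytic subset near $g$, and there is an isomorphism of reduced analytic germs
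\begin{equation}\label{eq_germ}
(\Sigma,g)\times(\C^{\dim S},0)\simeq(B,e)\times(\C^{\dim G},0).
\end{equation}

Since $g$ is arbitrary, $\Sigma$ is locally closed in the classical topology. It is constructible by Theorem \ref{thm_partition}, so it is locally closed in the Zariski topology. For small $\zeta\in\fz$ with $K_\zeta=L$, the point $r\exp\eps_d(\zeta)$ lies in $J(\tau(r,d))$, and these points tend to $g$ as $\zeta\to0$. This Jordan class does not depend on $g\in\Sigma$. It is therefore dense in $\Sigma$, and $\Sigma$ is irreducible.

Normalization commutes with passing to the associated analytic space \cite[\S 5, Satz 4]{Kuhlmann} and with taking products with manifolds. By \eqref{eq_germ} and Theorem \ref{thm_B}, the normalization of $\Sigma$ has exactly one point over $g$, and it is smooth at that point.
\end{proof}

\begin{theorem}\label{thm_classical}
If all simple factors of $G$ are of classical type, every birational sheet of $G$ is smooth.
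\end{theorem}

\begin{proof}
By \eqref{eq_germ} it is enough to show that $B$ is smooth (compare \cite[Remark 4.10]{Losev}). Im Hof \cite{ImHof} proved that the ordinary sheets of a classical simple Lie algebra are smooth. The simple factors of $\fk$ are classical, so the same holds for $\fk$. The irreducible set $B$ consists of points with orbits of dimension $\dim\orb$, and so it lies in a sheet $\mathcal{S}$ of $\fk$. Since $K\times S\to\fk$ is smooth, so is $S\cap\mathcal{S}$. Then $B=(S\cap\mathcal{S})^C$ is the fixed locus of a reductive group on a smooth variety, and is therefore smooth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrosio} F. Ambrosio, \emph{Birational sheets in reductive groups}, Math. Z. 298 (2021), 23--47; arXiv:2002.11551.

\bibitem{AmbrosioEtale} F. Ambrosio, \emph{\'Etale geometry of closures of Jordan classes}, arXiv:2411.07748.

\bibitem{ACE} F. Ambrosio, G. Carnovale, F. Esposito, \emph{Local geometry of Jordan classes in semisimple algebraic groups}, J. London Math. Soc. 103 (2021); arXiv:1910.00251.

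\bibitem{Borho} W. Borho, \emph{\"Uber Schichten halbeinfacher Lie-Algebren}, Invent. Math. 65 (1981), 283--317.

\bibitem{BK} W. Borho, H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. 54 (1979), 61--104.

\bibitem{Broer} A. Broer, \emph{Decomposition varieties in semisimple Lie algebras}, Canad. J. Math. 50 (1998), 929--971.

\bibitem{CE} G. Carnovale, F. Esposito, \emph{On sheets of conjugacy classes in good characteristic}, Int. Math. Res. Not. (2012); arXiv:1011.5791.

\bibitem{Hinich} V. Hinich, \emph{On the singularities of nilpotent orbits}, Israel J. Math. 73 (1991), 297--308.

\bibitem{ImHof} A. E. Im Hof, \emph{The sheets of a classical Lie algebra}, Dissertation, Universit\"at Basel, 2005.

\bibitem{Kaledin} D. Kaledin, \emph{On the coordinate ring of a projective Poisson scheme}, Math. Res. Lett. 13 (2006); arXiv:math/0312134.

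\bibitem{KV} D. Kaledin, M. Verbitsky, \emph{Period map for non-compact holomorphically symplectic manifolds}, Geom. Funct. Anal. 12 (2002), 1265--1295.

\bibitem{Katsylo} P. I. Katsylo, \emph{Sections of sheets in a reductive algebraic Lie algebra}, Math. USSR Izv. 20 (1983), 449--458.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kuhlmann} N. Kuhlmann, \emph{Die Normalisierung komplexer R\"aume}, Math. Ann. 144 (1961), 110--125.

\bibitem{Losev} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022); arXiv:1605.00592. Numbering as cited in \cite{Ambrosio}.

\bibitem{Lusztig} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

\bibitem{LS} G. Lusztig, N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979), 41--52.

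\bibitem{Namikawa} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011), 51--85; \emph{II}, Kyoto J. Math. 50 (2010), 727--752.

\bibitem{Panyushev} D. I. Panyushev, \emph{Rationality of singularities and the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. 25 (1991), 225--226.

\bibitem{PT} A. Premet, L. Topley, \emph{Derived subalgebras of centralisers and finite $W$-algebras}, Compos. Math. 150 (2014), 1485--1548.

\bibitem{Slodowy} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem{Steinberg} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\end{thebibliography}

\end{document}
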